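\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hermite bases with optimal decay]{Hermite bases with optimal $L^\infty$ decay on $\R^d$, $d\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poiret, Robert and Thomann showed by randomisation that the harmonic oscillator on $\R^d$, $d\geq2$, has an orthonormal eigenbasis with $\|\varphi_j\|_{L^\infty}\lesssim\lambda_j^{-d/4}(\log\lambda_j)^{1/2}$. We remove the logarithm in every dimension $d\geq4$. The resulting bound is optimal for each element of the basis. The proof rests on a colouring of the classical orbits which controls their intersections uniformly as the ellipses degenerate to segments.
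\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
When the eigenvalues of an operator are highly degenerate, the size of its eigenfunctions depends on the choice of a basis, and one may ask how small a complete orthonormal system can be. We study this question for the harmonic oscillator
\[
H=-\Delta+|x|^2\quad\text{on }L^2(\R^d),\qquad d\geq2 .
\]
Its eigenvalues are $\lambda=2k+d$, $k\geq0$, with multiplicity of order $\lambda^{d-1}$. A normalised eigenfunction satisfies
\begin{equation}\label{range}
c\,\lambda^{-d/4}\leq\|\varphi\|_{L^\infty(\R^d)}\leq C\lambda^{d/4-1/2}.
\end{equation}
For the upper bound, which is sharp, see Koch--Tataru \cite{KT}. The lower bound holds because $\int|x|^2|\varphi|^2\leq\lambda$, so that at least half of the mass lies in the ball $|x|^2\leq2\lambda$.

Building on Burq--Lebeau \cite{BL}, Poiret, Robert and Thomann proved in \cite[Theorem~1.3]{PRT} that some orthonormal eigenbasis satisfies
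\begin{equation}\label{prt}
\|\varphi_j\|_{L^\infty(\R^d)}\leq C\lambda_j^{-d/4}(1+\log\lambda_j)^{1/2}.
\end{equation}
Their basis is random. They also showed that the logarithm is really present for random functions in wide enough spectral windows \cite[Theorem~1.1]{PRT}, and they thought it likely to be unavoidable in \eqref{prt}. As far as we know, \eqref{prt} has not been improved in any dimension; see the recent discussion by Imekraz--Latocca \cite{IL}.

There has been much progress on the analogous problem for spheres. Bourgain \cite{B85,B16} constructed uniformly bounded orthonormal bases of homogeneous holomorphic polynomials in two and three variables, and the general case was settled in \cite{GFR,WZZ}. The results closest to ours are those of He--Wang--Zhang--Zhu \cite{HWZZ}, who obtain uniformly bounded bases of spherical harmonics on $\mathbb S^d$ for all $d\geq3$, and of Dai--Ran \cite{DR}, who obtain them for odd $d\geq3$ and treat sums of two eigenspaces for even $d$.

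\subsection{Main results of the paper}

\subsubsection{An optimal basis of Hermite functions}

\begin{theo}\label{main}
Let $d\geq4$. There exist $C_d>0$ and an orthonormal basis $(\varphi_j)_{j\geq1}$ of $L^2(\R^d)$, with $H\varphi_j=\lambda_j\varphi_j$, such that
\[
\|\varphi_j\|_{L^\infty(\R^d)}\leq C_d\,\lambda_j^{-d/4}\qquad\text{for all }j\geq1 .
\]
\end{theo}

By \eqref{range}, only the constant can be improved. As in \cite{PRT}, the functions are complex valued. Our proof does not cover $d=2$ or $d=3$, and in these two dimensions we obtain no improvement of \eqref{prt}.

\subsubsection{Weighted Sobolev estimates}
Write $\|u\|_{\mathcal W^{s,p}}=\|H^{s/2}u\|_{L^p(\R^d)}$.

\begin{coro}\label{coro}
Let $d\geq4$. The basis of Theorem~\ref{main} satisfies, for all $j\geq1$ and $2\leq p\leq\infty$,
\[
C^{-1}\leq\|\varphi_j\|_{\mathcal W^{d(\frac12-\frac1p),p}}\leq C,\qquad
\|\la x\ra^{d/2}\varphi_j\|_{L^\infty}\leq C,
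\]
where $C$ depends only on $d$.
\end{coro}

Thus every spectral window at energy $h^{-1}$ is spanned by orthonormal functions whose $\mathcal W^{d/2,\infty}$ norm is of order $1$. For the random functions of \cite[Theorem~1.1]{PRT} this norm is of order $|\log h|^{1/2}$.

\subsubsection{The method}
We fill most of an eigenspace with orthonormal functions concentrated near classical orbits. We sort them into classes whose orbits seldom meet, mix each class by a flat unitary matrix, and absorb the remaining subspace, whose spectral function is small. This general plan is that of \cite{HWZZ,DR} on the sphere. The mixing goes back to Olevskii \cite{Ol} and Bourgain \cite{B85}, and the link between sup norms and the clustering of Gaussian beams appears in Han \cite{Han}.

The main new difficulty is that the orbits of $H$, unlike great circles, are not congruent. They are ellipses whose minor axis $b$ can be arbitrarily small relative to the major axis. Thin ellipses cannot be discarded, since no others pass near the origin. They form a proportion $b^{d-1}$ of all orbits, so mixing can absorb a loss $b^{-(d-1)/2}$. However, our bound for a single beam already loses $b^{-3/2}$ at the tips of its ellipse, which leaves no room when $d=4$. Proposition~\ref{colour} shows that a whole class loses no more than this, and that the losses at different scales $b$ occur at different places.

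In its proof, coordinates are determined two at a time and at several scales, so that the parity of $d$ plays no role. A parity issue also arises for even-dimensional spheres, which \cite{HWZZ} covers, and we claim no priority on this point. Finally, we replace the Wilson and local cosine bases of \cite{HWZZ,DR} by a frame each of whose elements is concentrated around a single point of phase space.

\subsection{Notations and plan of the paper}
From now on $d\geq4$ and $n=d-1$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and, when it appears, on an arbitrarily large exponent $M$. We fix $\lambda=2k+d$ and set $h=1/\lambda$, which we may assume small. The unitary scaling $u(x)=\lambda^{d/4}\varphi(\sqrt\lambda x)$ maps the eigenspace onto
\[
\cE=\ker(-h^2\Delta+|x|^2-1),\qquad N=\dim\cE\asymp h^{-n}.
\]
We must find an orthonormal basis of $\cE$ which is $O(1)$ in $L^\infty$.

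For a subspace $\cF\subset\cE$ with orthonormal basis $(u_j)$, let $e_\cF(x)=\sum_j|u_j(x)|^2$. The upper bound in \eqref{range} and the Sobolev embedding give, for unit vectors $u\in\cE$,
\begin{equation}\label{rough}
e_\cE(x)\lesssim N,\qquad |\nabla u(x)|+|x|\,|u(x)|\leq h^{-C}.
\end{equation}
In particular, an element of $\cE$ which is $O(h^\infty)$ in $L^2$ is $O(h^\infty)$ in $L^\infty$.

Section~\ref{S2} contains the mixing arguments and Section~\ref{S3} the colouring of the orbits. Localised eigenfunctions are estimated in Section~\ref{S4}. Theorem~\ref{main} and Corollary~\ref{coro} are proved in Section~\ref{S5}, and the frame is constructed in Appendix~\ref{App}.

\section{A general setting for mixing orthonormal families}\label{S2}

\subsection{Deterministic mixing}
All majorants below are nonnegative functions of $x$, and all bounds are pointwise. The first lemma is a variant of Olevskii's use of Haar matrices \cite{Ol}.

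\begin{lemm}\label{blocks}
Let an orthonormal family of $p$ functions be divided into blocks, the $i$-th of which consists of $p_i$ functions bounded by $F_i$. Then its span has an orthonormal basis bounded by $C\sum_i(p_i/p)^{1/2}F_i$, with $C$ absolute.
\end{lemm}

\begin{proof}
Suppose first that $p$ and all $p_i$ are powers of $2$. If there are several blocks, the two smallest have the same size. Pair their elements, and replace each pair $(u,u')$ by $(u\pm u')/\sqrt2$. This merges the two blocks without changing $\sum_ip_i^{1/2}F_i$. By iteration we get the result with $C=1$. If only $p$ is a power of $2$, first split each block according to the binary expansion of $p_i$, which costs a constant factor.

In general, let $p'\in(p/2,p]$ be a power of $2$, and apply the previous case to any $p'$ of the functions. Then apply it to the $p-p'$ untouched functions together with one block made of $2p'-p$ of the new ones.
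\end{proof}

\begin{prop}\label{mix}
Let an orthonormal family of $p$ functions be divided into groups. Suppose that the $i$-th group is divided into at most $\chi_i$ classes, and that $\sum_{u\in Y}|u|\leq F_i$ for each such class $Y$. Then the span has an orthonormal basis bounded by $C\sum_i(\chi_i/p)^{1/2}F_i$.
\end{prop}

\begin{proof}
By Lemma~\ref{blocks} it suffices to treat one group, with data $\chi,F$. Put $F'=(\chi/p)^{1/2}F$. A discrete Fourier transform turns a class $Y$ into orthonormal functions bounded by $(\#Y)^{-1/2}F$. We obtain a basis $(u_j)$ with $|u_j|\leq\alpha_jF'$ and $\sum\alpha_j^2\leq p$. At least $p/2$ indices have $\alpha_j^2\leq2$. We can therefore attach $\lfloor\alpha_j^2/2\rfloor$ of them to each other index $j$, without repetition. Lemma~\ref{blocks} replaces $u_j$ and the functions attached to it by functions bounded by $CF'$.
\end{proof}

\subsection{Subspaces with a small spectral function}
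For these we use random bases, as in \cite{BL,PRT}.

\begin{lemm}\label{random}
If $\cF\subset\cE$ has dimension $p\geq1$ and $e_\cF\leq\delta N$, then $\cF$ has an orthonormal basis bounded by $1+C(\delta N|\log h|/p)^{1/2}$.
\end{lemm}

\begin{proof}
Each vector $u$ of a Haar distributed basis is uniform on the unit sphere of $\cF$. Hence $|u(x)|>t\,e_\cF(x)^{1/2}$ has probability at most $(1-t^2)^{p-1}\leq e^{1-pt^2}$ for $t<1$, and probability $0$ for $t\geq1$. By \eqref{rough} it is enough, up to an error $1$, to bound $u$ at $h^{-C}$ points. Take $t^2=C|\log h|/p$ and use a union bound.
\end{proof}

\section{Some incidence estimates for the classical orbits}\label{S3}

\subsection{The space of orbits}
For $z\in\C^d\setminus\{0\}$, the classical trajectory $t\mapsto\Re(e^{-it}z)$ has energy $|z|^2$ and describes a possibly degenerate ellipse $\gamma_z$. We write $\xi$ for its velocity at a point $x\in\gamma_z$, so that $|x|^2+|\xi|^2=|z|^2$. The orbits of energy $1$ form the projective space $\cO=\mathbb{CP}^n$. To $o=[z]$ we attach the matrix $\mathsf M_o=zz^*/|z|^2$. Using Hilbert--Schmidt norms, we set, for $0<b\leq1$,
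\begin{gather*}
\beta(o)=|\Im\mathsf M_o|=\sqrt2\,|x\wedge\xi|/|z|^2,\\
\rho_b(o,o')=|\Re(\mathsf M_o-\mathsf M_{o'})|+b^{-1}|\Im(\mathsf M_o-\mathsf M_{o'})| .
\end{gather*}
In any orthonormal frame of $\R^d$ write $(z_2,\dots,z_d)/z_1=p+ibq$, with $p,q\in\R^n$ indexed by $2,\dots,d$. Since $z_j/z_1=\mathsf M_{j1}/\mathsf M_{11}$, we have, uniformly in $b$,
\begin{equation}\label{chart}
\rho_b(o,o')\asymp|p-p'|+|q-q'|\qquad\text{when }p,q,p',q'\text{ are bounded.}
\end{equation}

Let $b_0$ be the power of $2$ with $b_0\leq h^{1/7}<2b_0$. A \emph{level} is a power of $2$ in $[b_0,1]$. For a level $b$ put $\eps=(h/b)^{1/2}$, and
\[
\cO_b=\{b/4\leq\beta\leq2b\}\ \text{ if }b>b_0,\qquad\cO_{b_0}=\{\beta\leq2b_0\}.
\]
As $h\to0$ we have, uniformly in the level,
\begin{equation}\label{sizes}
\eps\lesssim h^{3/7},\qquad h^{-1/40}\eps=o(b^{8/3}),\qquad h^{1/3-1/40}=o(b^2).
\end{equation}
Moreover $\eps\asymp b^3$ when $b=b_0$.

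The amplitude of a beam will be described by the following weight. For $x\in\gamma_z$ let $s=|x\cdot\xi|$ and
\[
a_b(x,z)=(b+|x|)^{-n/2}\ \text{ if }|x|\leq\tfrac12,\qquad
a_b(x,z)=\frac{(b+s)^{1/2}}{b^2+s}\ \text{ if }|x|>\tfrac12 .
\]
With $\sup\emptyset=0$, set
\[
A_b(x,o,r)=\sup\big\{a_b(x,z):\ x\in\gamma_z,\ \rho_b([z],o)\leq r,\ \big||z|^2-1\big|\leq br\big\}.
\]
Finally let $v=(1-|x|^2)_+^{1/2}$ and $\varpi(\tau)=\min(\tau,1/\tau)^{1/2}$. Define $m_{b_0}=1$ and
\[
m_b(x)=\varpi(|x|/b)+\varpi(v/b)+\varpi(v/b^{1/3})\qquad(b>b_0).
\]
Summing geometric series gives
\begin{equation}\label{summable}
\sum_bm_b(x)\lesssim1,\qquad x\in\R^d .
\end{equation}

\begin{prop}\label{colour}
Let $b$ be a level and $\eps\leq r\leq h^{-1/40}\eps$. Every $r$-separated subset of $(\cO_b,\rho_b)$ can be divided into $O(r^{-n})$ classes $Y$ such that
\[
\sum_{o\in Y}A_b(x,o,Kr)\lesssim K^C\,b^{-n/2}m_b(x)
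\]
for all $x\in\R^d$ and all $K\geq1$ with $Kr\leq h^{-1/40}\eps$.
\end{prop}

The proof occupies the rest of this section.

\subsection{Colouring by residues}
Let $\kappa>0$ be a small constant depending on $d$. We can cover $\cO_b$ by boundedly many $\rho_b$-balls of radius $\kappa/2$ centred in $\cO_b$, and treat each separately. Fix one, and call the concentric ball of radius $\kappa$ the \emph{sector}. Given two points of the sector, we write $\rho$ for their distance and $\delta F$ for the difference of the values of a function $F$.

Let $R\geq R'$, and let $F$ be a real function on the sector with Lipschitz constant $O(R'/r)$. If $\lfloor F/R'\rfloor$ has the same residue modulo $\lceil CR/R'\rceil+2$ at two points, then
\[
|\delta F|\leq CR\ \Longrightarrow\ |\delta F|\leq R' .
\]
Recording this residue is called \emph{testing $F$ from $R$ to $R'$}, and has \emph{cost} $R/R'$. We shall make a bounded number of tests, independent of $x$ and $K$. The constant $C$ in each test is dictated by the earlier ones. The \emph{colour} of a point is its list of residues, and the classes are the colour classes. Their number is at most a constant times the product of the costs.

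Let $Y$ be a class. For each $o\in Y$ with $A_b(x,o,Kr)>0$, choose $z$ realising at least half of the supremum. By the Lipschitz condition, the points $[z]$ have $O(K^C)$ colours. They form $O(K^C)$ families which are $r$-separated, and their energies $E=|z|^2$ lie in $O(K)$ intervals of length $br$. It therefore suffices to choose tests of total cost $O(r^{-n})$ such that
\begin{equation}\label{goal}
\sum_{z\in Z}a_b(x,z)\lesssim b^{-n/2}m_b(x)
\end{equation}
for every set $Z$ with the following properties:
\begin{itemize}
\item $x\in\gamma_z$ and $|E-1|\leq bh^{-1/40}\eps$ for all $z\in Z$, and $|\delta E|\leq br$ on $Z$;
\item the points $[z]$ lie in the sector, are $r$-separated, and have the same colour.
\end{itemize}

The basic step is an \emph{exchange}. Let $B_i,B_j$ be $\R^2$-valued functions with bounded Lipschitz constants, and suppose we know that $|\delta B_i|\lesssim R_i$ and $|\delta B_j|\lesssim R_j$. Let $S\geq1$ satisfy $R_i/S,R_j/S\gtrsim r$, and let $J$ be the rotation by $\pi/2$. Test both components of $B_i/R_i+JB_j/R_j$ from $1$ to $1/S$, at cost $S^2$. For a unit vector $\nu$ and $y\in\R^2$ we have $|y|\leq|y\cdot\nu|+|Jy\cdot\nu|$. Hence
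\begin{equation}\label{exch}
\frac{|\delta B_i|}{R_i}+\frac{|\delta B_j|}{R_j}\lesssim\frac1S+\frac{|\delta B_i\cdot\nu|}{R_i}+\frac{|\delta B_j\cdot\nu|}{R_j}.
\end{equation}
If the last two terms are $O(1/S)$ for some $\nu$, both bounds improve by a factor $S$.

Suppose now that $l\geq2$ functions satisfy $|\delta B_j|\lesssim R$ and $|\delta B_j\cdot\nu|\lesssim R'$ with a common $\nu$, where $R\geq R'\gtrsim r$. Make exchanges with $S=(R/R')^{1/2}$ for the pairs $(1,2),(2,3),\dots,(l,1)$ in turn. Each index occurs twice, so we end with $|\delta B_j|\lesssim R'$ for all $j$. We call this a \emph{cycle from $R$ to $R'$}. It costs $(R/R')^l$.

\subsection{The lowest level}
Let $b=b_0$, so that $b^3\lesssim r\leq b^2$. Up to a phase, $z=\sqrt E\,(\alpha\omega+i\eta)$, where $|\omega|=1$, $\eta\perp\omega$, $|\eta|\lesssim b$ and $\alpha=(1-|\eta|^2)^{1/2}$. Choose the frame so that $\omega$ is close to $e_1$ on the sector. The vector $\omega$ is the leading eigenvector of $\Re\mathsf M$, and $\alpha\eta=(\Im\mathsf M)\omega$. Therefore
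\[
B_j=\Big(\frac{\omega_j}{\omega_1},\ \frac{\eta_j-\eta_1\omega_j/\omega_1}{b}\Big),\qquad2\leq j\leq d,
\]
are bi-Lipschitz coordinates for $\rho_b$. If $x=\Re(e^{-it}z)$ and $\sigma=\sqrt E\sin t$, then
\[
x_j=B_j\cdot(x_1,b\sigma),\qquad\sigma^2=\frac{E(1-|\eta|^2)-|x|^2}{1-2|\eta|^2}.
\]
After splitting $Z$ in two, we may assume that $\sigma$ has constant sign. Take two elements of $Z$, and let $\nu$ be the direction of $(x_1,b\sigma)$ for the first. We have $|\delta(\sigma^2)|\lesssim br+b^2\rho$. If $|\sigma|\leq1/2$, then $|x_1|\gtrsim1$ and $|\delta B_j\cdot\nu|\lesssim b|\delta\sigma|\lesssim b(br+b^2\rho)^{1/2}$. If $|\sigma|>1/2$, then $|\delta B_j\cdot\nu|\lesssim|\delta\sigma|\lesssim br+b^2\rho$. In both cases
\[
|\delta B_j\cdot\nu|\lesssim r+b^2\rho^{1/2}.
\]
A cycle from $1$ to $b^2$ gives $\rho\lesssim b^2$. The right side is then $O(r)$, and a cycle from $b^2$ to $r$ gives $\rho\lesssim r$. The total cost is $r^{-n}$, and $\#Z\lesssim1$. Since $n\geq3$ we have $a_b\lesssim b^{-n/2}$, which proves \eqref{goal}.

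\subsection{The other levels}
Let $b>b_0$. For $z\in Z$ we have $|x\wedge\xi|\asymp b$ and $|E-1|=o(b^2)$. Consequently
\begin{equation}\label{xv}
|x|\gtrsim b,\qquad v\asymp|\xi|\gtrsim b,\qquad v\asymp b+s\ \text{ if }|x|>1/2 .
\end{equation}

\emph{Step 1: coordinates.} Choose the frame so that the centre of the sector has major axis along $e_1$ and minor axis along $e_2+e_d$. At the centre we then have $p=0$, $q_2=q_d\asymp1$, and all other $q_j$ vanish. Up to a phase $z=\alpha(1,p+ibq)$ with $\alpha>0$. With $\sigma=\alpha\sin t$,
\begin{equation}\label{xxi}
x=x_1(1,p)+\sigma(0,bq),\qquad\xi=-\sigma(1,p)+x_1(0,bq).
\end{equation}
For $3\leq j\leq d$ set $Q_j=q_j/q_2$, $P_j=p_j-Q_jp_2$ and $B_j=(P_j,Q_j)$. Set also
\[
g=\frac{1+|p|^2}{q_2^2},\qquad\phi=p_2+\frac{b^2q_2\,p\cdot q}{1+|p|^2},\qquad f=|q|^2-\frac{(p\cdot q)^2}{1+|p|^2}.
\]
We eliminate $\sigma=(x_2-p_2x_1)/(bq_2)$ and complete the square in $|\xi|^2=E-|x|^2$. This gives the equations of the ellipse:
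\begin{equation}\label{ellipse}
x_j=B_j\cdot(x_1,x_2)\quad(j\geq3),\qquad g\,(x_2-\phi x_1)^2+b^4fx_1^2=b^2(E-|x|^2).
\end{equation}

At the centre, the differential of $(p,q)\mapsto((\phi,P),(g,Q))$ is block diagonal and uniformly invertible. This is clear for the second block, and for the first one $dP=0$ implies $d\phi=(1+b^2|q|^2)dp_2$. So for small $\kappa$ the functions $\phi,g,B_3,\dots,B_d$ are coordinates on the sector, with uniform bi-Lipschitz and $C^2$ bounds. Let $g_*\asymp1$ be the value of $g$ at the centre. Since $f=(1+|Q|^2)/g+O(|p|^2)$,
\begin{equation}\label{df}
\delta f=2g_*^{-1}\delta Q_d-2g_*^{-2}\delta g+O(\kappa\rho).
\end{equation}

Note that $|(x_1,x_2)|\asymp|x|$. Let $\nu$ be the direction of $(x_1,x_2)$, and put $\ell=\nu_2-\phi\nu_1$, so that $\ell^2+\nu_1^2\asymp1$. By \eqref{ellipse}, $b^2/|x|^2\lesssim\ell^2+b^2$. We subtract the equations \eqref{ellipse} for two elements of $Z$ and use $|\delta E|\leq br$, which yields
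\begin{equation}\label{inc}
\delta B_j\cdot\nu=0\quad(j\geq3),\qquad\delta(g\ell^2)+b^4\nu_1^2\,\delta f=O\big(r(\ell^2+b^3)\big).
\end{equation}
After splitting $Z$ in two, we may assume that $\ell$ has constant sign.

\smallskip
\emph{Step 2: large scales.} Put $D=b^{-4/3}$, so that $r\leq D^{-2}$ by \eqref{sizes}. In this step $S=D^{1/2}$. Let $B_2=\sqrt g\,(-\phi,1)$, so that $B_2\cdot\nu=\sqrt g\,\ell$. For reals of the same sign, $|y^2-y'^2|\leq A+r'y^2$ implies $|y-y'|\leq\sqrt A+r'|y|$. Hence \eqref{inc} gives
\[
|\delta B_2\cdot\nu|\lesssim b^2\rho^{1/2}+(b^3r)^{1/2}+r\lesssim S^{-3}\rho^{1/2}+S^{-4}.
\]
Run a cycle from $1$ to $S^{-2}$ on the $d-2\geq2$ functions $B_2,B_4,\dots,B_d$. Then make two exchanges for the pair $(B_2,B_3)$. The first gives $|\delta B_2|\lesssim S^{-3}$ and $|\delta B_3|\lesssim S^{-1}$. After the second, \eqref{exch} shows that $X=S^3|\delta B_2|+S|\delta B_3|$ satisfies
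\[
X\lesssim S^{-1}+\rho^{1/2}\lesssim S^{-1}+(S^{-2}+X/S)^{1/2},
\]
whence $X\lesssim1/S$. At cost $S^{2d}=D^d$ we have obtained
\begin{equation}\label{top}
|\delta\phi|+|\delta g|\lesssim D^{-2}=b^{8/3},\qquad|\delta B_j|\lesssim D^{-1}\quad(j\geq3).
\end{equation}

\smallskip
\emph{Step 3: small scales.} Set
\[
\Theta=\ell^2+b^{8/3}\asymp\ell^2+b^{8/3}\nu_1^2,\qquad V=(|\ell|+b^{8/3})/\Theta\gtrsim1 .
\]
By \eqref{top}, each of these varies on $Z$ by at most a constant factor. We shall choose the remaining tests so that
\begin{equation}\label{count}
\#Z\lesssim V .
\end{equation}
Now let $S=(D^2r)^{-1/2}\geq1$. Test $\phi$ from $D^{-2}$ to $r$, at cost $S^2$. Then $Z$ splits into $O(V)$ parts on which $|\delta\phi|\lesssim r/V$, and it suffices to obtain $\rho\lesssim r$ on each part. On such a part $|\delta(\ell^2)|\lesssim r\Theta$. With $G=Dg$, the second relation of \eqref{inc} becomes
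\begin{equation}\label{convex}
\vartheta\,\delta G+(1-\vartheta)\,\delta f=O(Dr),\qquad\vartheta=\frac{\ell^2}{\ell^2+b^{8/3}\nu_1^2}.
\end{equation}
With $\hat P_j=P_j+\phi Q_j$, the first becomes $\nu_1\delta\hat P_j+\ell\,\delta Q_j=O(r)$.

We need a \emph{modified exchange}, which also improves $G$. Let $3\leq j<d$ and $(DS)^{-1}\leq R_j\leq R$. Suppose that
\[
|\delta G|+|\delta B_d|\lesssim R,\qquad|\delta B_j|\lesssim R_j,\qquad|\delta B_i|\lesssim R/S\quad(i\geq3,\ i\neq j,d).
\]
Put $c_1=1+g_*/2+1/g_*$, and test from $1$ to $1/S$ the two functions
\[
(G-f)/R-\hat P_j/R_j,\qquad\hat P_d/R-c_1Q_j/R_j .
\]
The cost is $S^2$, and the Lipschitz condition holds because $Dr/R_j\leq1/S$. Define $u\in\R^6$ by
\[
(u_1,u_2)=(\delta\hat P_j,\delta Q_j)/R_j,\qquad(u_3,u_4,u_5,u_6)=(\delta\hat P_d,\delta Q_d,\delta G,\delta f)/R .
\]
By the incidence relations, the two tests and \eqref{df}, the six linear forms
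\begin{gather*}
\nu_1u_1+\ell u_2,\qquad\nu_1u_3+\ell u_4,\qquad\vartheta u_5+(1-\vartheta)u_6,\\
u_5-u_6-u_1,\qquad u_3-c_1u_2,\qquad u_4-\frac{g_*}2u_6-\frac{u_5}{g_*D}
\end{gather*}
are bounded by $O(1/S)+C\kappa|u|$. Here $C$ comes from \eqref{df}, and depends neither on $\kappa$ nor on the earlier tests.

This system is uniformly invertible. Indeed, modulo bounded multiples of the last four forms,
\[
u_5=(1-\vartheta)u_1,\qquad u_6=-\vartheta u_1,\qquad u_3=c_1u_2,\qquad u_4=-\mu u_1,
\]
where $\mu=\frac{g_*}2\vartheta-\frac{1-\vartheta}{g_*D}\geq\frac{g_*}2-(c_1-1)(1-\vartheta)$. The first two forms then reduce to a system in $(u_1,u_2)$. Since $(1-\vartheta)\ell^2\leq\nu_1^2$, its determinant satisfies
\[
c_1\nu_1^2+\mu\ell^2\geq\nu_1^2+\tfrac12g_*\ell^2\gtrsim1 .
\]
For small $\kappa$ we conclude that $|u|\lesssim1/S$. Thus the bounds for $G$, $B_j$ and $B_d$ all improve by a factor $S$.

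Start from \eqref{top}. Make ordinary exchanges for the pairs $(3,4),\dots,(d-2,d-1)$; there are none if $d=4$. Then make the modified exchange with $j=d-1$, $R=1/D$, and again with $j=3$, $R=1/(DS)$. Each index $3,\dots,d$ occurs twice, and the hypothesis on the other $B_i$ holds both times. At cost $S^{2(d-2)}$ we get
\[
|\delta G|+\sum_{j\geq3}|\delta B_j|\lesssim1/(DS^2)=Dr .
\]
In particular $|\delta g|\lesssim r$. A final cycle from $Dr$ to $r$ on $B_3,\dots,B_d$ gives $\rho\lesssim r$, which proves \eqref{count}. The total cost is
\[
D^d\cdot S^2\cdot S^{2(d-2)}\cdot D^{d-2}=(DS)^{2n}=r^{-n}.
\]

\smallskip
\emph{Step 4: the weights.} It remains to show that $Va_b(x,z)\lesssim b^{-n/2}m_b(x)$ for $z\in Z$. If $|x|\leq1/2$, then \eqref{ellipse} gives $b^2/|x|^2\lesssim\Theta$, so $V\lesssim\Theta^{-1/2}\lesssim|x|/b$. By \eqref{xv} and $n\geq3$,
\[
Va_b\lesssim b^{-n/2}(b/|x|)^{n/2-1}\lesssim b^{-n/2}\varpi(|x|/b).
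\]
Let $|x|>1/2$. Put $\tilde\sigma=\sigma-bx_1\,p\cdot q/(1+|p|^2)$, so that $|\ell|\asymp b|\tilde\sigma|$. From \eqref{xxi},
\[
x\cdot\xi=-(1+|p|^2)x_1\tilde\sigma+O(b|\tilde\sigma|+b^3).
\]
For small $b$ we have $|x_1|\asymp1$, and hence $|\ell|+b^3\asymp b(s+b^2)$. For $b\gtrsim1$ this equivalence is trivial. Therefore $V\lesssim1+(s+b^2)/\big(b(s^2+b^{2/3})\big)$, and \eqref{xv} gives
\[
Va_b\lesssim\frac1{b\,v^{1/2}}+\frac{v^{1/2}}{b\,(v^2+b^{2/3})}\lesssim b^{-3/2}\big(\varpi(v/b)+\varpi(v/b^{1/3})\big).
\]
Since $n\geq3$, this proves \eqref{goal} and Proposition~\ref{colour}.\qed

\section{Pointwise estimates for localised eigenfunctions}\label{S4}

\subsection{Beams}
In any dimension $l$, define the number operator by $-h^2\Delta+|x|^2=h(2\cN+l)$. Let $\Pi_j$ be the projector on $\cN=j$, and let $U(t)=e^{-it\cN}$. For $\zeta=y+i\eta\in\C^l$ and $\sigma>0$ put
\[
T_{\zeta,\sigma}F(x)=\sigma^{-l/2}e^{i\eta\cdot x/h}F\big((x-y)/\sigma\big).
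\]
Write $\sigma\cos t+i(h/\sigma)\sin t=\sigma_te^{i\theta}$ with $\sigma_t>0$. Since $U(t)^*xU(t)=x\cos t-ih\nabla\sin t$,
\begin{equation}\label{meta}
|U(t)T_{\zeta,\sigma}F(x)|=\sigma_t^{-l/2}\,\big|F_\theta\big((x-\Re(e^{-it}\zeta))/\sigma_t\big)\big|,
\end{equation}
where $F_\theta=e^{-i\theta(-\Delta+|x|^2)/2}F$. The function $F_\theta$ has the same $\mathcal W^{s,2}$ norms as $F$. We denote by
\[
\Phi_w(x)=\pi^{-l/4}e^{i\Im w\cdot x}e^{-|x-\Re w|^2/2},\qquad w\in\C^l,
\]
the coherent states, for which $F=(2\pi)^{-l}\int\la F,\Phi_w\ra\Phi_w\,dw$. See \cite{Fo} for these facts.

Fix $o^*\in\cO$. Its \emph{level} is the smallest level $b$ with $\beta(o^*)\leq b$. For $\zeta\in\C^n$ with $|\zeta|<1$, let $z(\zeta)=(\sqrt{1-|\zeta|^2},\zeta)$. Choose a frame whose first two vectors are the principal axes of $o^*$. Then $o^*=[z(\zeta^*)]$, where
\[
\zeta^*=(i\eta^*,0,\dots,0),\qquad0\leq\eta^*\leq2^{-1/2},\qquad\eta^*\lesssim b,
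\]
and $\eta^*\asymp b$ if $b>b_0$. Write $x=(x_1,x')$, and denote the last $d-2$ coordinates of a vector by a double prime. Let $\mathsf h_j$ be the normalised one-dimensional Hermite functions, scaled so that $\cN\mathsf h_j=j\mathsf h_j$. Define
\[
\cJ:L^2(\R^n)\to\cE,\qquad\cJ G=\sum_{j=0}^k\mathsf h_{k-j}\otimes\Pi_jG .
\]
Then $\cJ\cJ^*=1$ and $\cJ^*\cJ=\mathbf 1_{\cN\leq k}$.

To $w\in\C^n$ we associate
\[
\zeta=\eps\Re w+i\eps b\Im w,\qquad G_w=T_{0,\eps}\Phi_w=T_{\zeta,\eps}\Phi_0 .
\]
When $|\zeta|<1$ we also set $o(w)=[z(\zeta)]$ and $X(t)=\Re(e^{-it}z(\zeta))$. Call $w$ \emph{admissible} if $|\zeta-\zeta^*|\lesssim h^{1/3}$. For admissible points we have $|\zeta|\lesssim b$ and $o(w)\in\cO_b$, and \eqref{chart} gives
\begin{equation}\label{units}
\rho_b(o(w),o(\tilde w))\asymp\eps|w-\tilde w| .
\end{equation}
For $K\geq1$, let $\cT_K(x,w)$ be the set of $t\in[-\pi,\pi]$ such that
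\[
|x_1-X_1(t)|\leq K\eps(b+|\sin t|),\qquad|x'-X'(t)|\leq K\eps(b+|\cos t|).
\]
Sums over $K$ always run over powers of $2$ with $K\geq1$.

\begin{lemm}\label{beam}
For admissible $w$ we have $\|\mathbf 1_{2h\cN>4/5}\,G_w\|_{L^2}=O(h^\infty)$ and
\[
|\cJ G_w(x)|\lesssim\eps^{-\frac n2}\!\!\sum_{K\leq h^{-1/200}}\!\!K^{-M}\int_{\cT_K(x,w)}\frac{\eps^{-1}\,dt}{(b+|\sin t|)^{\frac12}(b+|\cos t|)^{\frac n2}}+O(h^\infty).
\]
\end{lemm}

\begin{proof}
Write $z(\zeta)=(z_1,\zeta)$ and $\zeta=y+i\eta$. Define real numbers $j_0,j_1$ by $h(2j_0+1)=z_1^2$ and $h(2j_1+n)=|\zeta|^2$, so that $j_0+j_1=k$. Since $h=b\eps^2$,
\[
T_{\zeta,\eps}^*\,\eps(\cN-j_1)\,T_{\zeta,\eps}=\frac yb\cdot x-i\eta\cdot\nabla+\frac\eps{2b}|x|^2-\frac{\eps b}2\Delta .
\]
The coefficients $y/b$, $\eta$, $\eps/b$, $\eps b$ are bounded. Hence, for each integer $m$,
\[
G':=\big(1+\eps^2(\cN-j_1)^2\big)^mG_w=T_{\zeta,\eps}F
\]
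with $F$ bounded in the Schwartz space. In particular, for any fixed $c>0$, the spectral part of $G_w$ in $h|\cN-j_1|\geq c$ is $O(h^\infty)$. This gives the first assertion.

Take $\chi\in C_c^\infty(-\frac1{10},\frac1{10})$ equal to $1$ near $0$, and set
\[
c(\tau)=(1+\tau^2)^{-m}\chi(b\eps\tau),\qquad f=\sum_jc\big(\eps(j-j_0)\big)\mathsf h_j .
\]
Only indices $j\asymp1/h$ occur. Projecting $f\otimes G'$ on $\cE$ gives
\begin{equation}\label{average}
\cJ G_w=\frac1{2\pi}\int_{-\pi}^\pi e^{ikt}\,U(t)f\otimes U(t)G'\,dt+O(h^\infty).
\end{equation}
By the recurrence relations for Hermite functions, the operators $(x_1-z_1)/(\eps b)$ and $\eps b\,\partial_{x_1}$ replace the profile $c$ respectively by
\[
\frac{\alpha_+c(\tau+\eps)+\alpha_-c(\tau-\eps)-z_1c(\tau)}{\eps b}\quad\text{and}\quad\frac{\alpha_+c(\tau+\eps)-\alpha_-c(\tau-\eps)}\eps ,
\]
where $\alpha_\pm=\frac12(z_1^2+2b\eps\tau\pm h)^{1/2}$. Near the support of $c$, the functions $(\alpha_\pm-z_1/2)/(\eps b)$ and all their derivatives are $O(\la\tau\ra)$. Also $\eps\leq b$. So if a profile and all its derivatives are $O(\la\tau\ra^{-p})$, Taylor's formula shows that both new profiles and all their derivatives are $O(\la\tau\ra^{1-p})$. A profile which is $O(\la\tau\ra^{-1})$ defines a function of $L^2$ norm $O(\eps^{-1/2})$. Therefore $f=\eps^{-1/2}T_{z_1,\eps b}F_1$ with $F_1$ bounded in $\mathcal W^{2m-1,2}(\R)$.

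Take $m$ large and apply \eqref{meta} to both factors in \eqref{average}. Their widths $\sigma_t$ are comparable to $\eps(b+|\sin t|)$ and $\eps(b+|\cos t|)$. This gives the estimate with a sum over all $K$. As $M$ is arbitrary, the terms with $K>h^{-1/200}$ contribute $O(h^\infty)$.
\end{proof}

A \emph{slab} is a set $\{w\in\C^n:|\Re(e^{-i\theta}w'')-c|\leq1\}$ with $\theta\in\R$ and $c\in\R^{d-2}$.

\begin{lemm}\label{times}
Let $1\leq K\leq K'\lesssim h^{-1/50}$ and $x\in\R^d$.
\begin{enumerate}
\item[(i)] For admissible $w$, the integral in Lemma~\ref{beam} is $O\big(KA_b(x,o(w),CK\eps)\big)$.
\item[(ii)] In a ball of radius $K'$, the admissible $w$ with $\cT_K(x,w)\neq\emptyset$ are covered by $O(K^{d-2})$ slabs.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{sizes}, $K'\eps=o(b^2)$. We consider times in $[0,\pi]$; the other half is identical. We first show that $t,\tilde t\in\cT_K(x,w)$ implies
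\begin{equation}\label{dt}
|t-\tilde t|\lesssim K\eps\,\frac{b+\sin t}{b^2+\sin t}\leq\frac{K\eps}b .
\end{equation}
Let $\Sigma=\sin t+\sin\tilde t+|t-\tilde t|$. The condition on $x_1$ gives
\[
|t-\tilde t|\,\Sigma\lesssim|\cos t-\cos\tilde t|\lesssim K\eps(b+\Sigma),
\]
which proves \eqref{dt} if $\Sigma\geq b^2/2$. Suppose $\Sigma<b^2/2$. If $b=b_0$, then $|t-\tilde t|\leq b^2\asymp\eps/b$. If $b>b_0$, then $|\dot X_2|\gtrsim b$ between $t$ and $\tilde t$, and the condition on $x_2$ gives $|t-\tilde t|\lesssim K\eps/b$. So \eqref{dt} holds in all cases.

(i) Let $t\in\cT_K(x,w)$. By \eqref{dt}, the integral is at most a constant times
\begin{equation}\label{wt}
K\,\frac{(b+\sin t)^{1/2}}{(b^2+\sin t)(b+|\cos t|)^{n/2}}.
\end{equation}
We can write $x=\Re(e^{-it}z)$ with $z=z(\zeta)+(\Delta_1,\Delta')$ and
\[
|\Re\Delta_1|+|\Im\Delta'|\lesssim K\eps b,\qquad|\Im\Delta_1|+|\Re\Delta'|\lesssim K\eps .
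\]
Since $|\zeta|\lesssim b$, we get $||z|^2-1|\lesssim K\eps b$ and, by \eqref{chart}, $\rho_b([z],o(w))\lesssim K\eps$. We also have $|x|\lesssim b+|\cos t|$. If $|x|\leq1/2$, then $\sin t\gtrsim1$. If $|x|>1/2$, then
\[
x\cdot\xi=-(1-|\zeta|^2)\sin t\cos t+O(b^2)
\]
gives $s+b^2\asymp\sin t+b^2$. In both cases \eqref{wt} is $O(Ka_b(x,z))$.

(ii) Fix one such point $w_0$ and $t_0\in\cT_K(x,w_0)$. Let $w$ be another, with trajectory $X$, and let $t\in\cT_K(x,w)$. The values of $z_1$ at $w$ and $w_0$ differ by $O(K'\eps b)$, so $t\in\cT_{CK'}(x,w_0)$. By \eqref{dt}, $|t-t_0|\lesssim K'\eps/b=o(b)$. Since $|\zeta''|\lesssim h^{1/3}$, it follows from \eqref{sizes} that $|X''(t)-X''(t_0)|\leq\eps b$. Write $\eps(\cos t_0+ib\sin t_0)=\sigma e^{i\theta}$. Then $X''(t_0)=\sigma\Re(e^{-i\theta}w'')$ and $\sigma\asymp\eps(b+|\cos t|)$. Hence $|\Re(e^{-i\theta}w'')-x''/\sigma|\lesssim K$, where $\theta$ and $\sigma$ do not depend on $w$.
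\end{proof}

\subsection{A localised frame}
The Balian--Low theorem excludes an orthonormal basis of lattice translates of one Schwartz function in phase space \cite{Gr}. The next lemma, proved in Appendix~\ref{App}, provides a substitute in which wide elements are rare. Let $L_*$ be the largest power of $2$ not exceeding $h^{-1/100}$.

\begin{lemm}\label{frame}
There is a Parseval frame $(\psi_{L,\iota,p})$ of $L^2(\R)$, where $L\in[2,L_*]$ is a power of $2$, $\iota$ takes at most five values and $p\in\sqrt{2\pi}L(\Z+i\Z)$, such that
\[
|\la\psi_{L,\iota,p},\Phi_w\ra|\lesssim L^{-1}\la(w-p)/L\ra^{-M}.
\]
The elements with $L<L_*$ are orthonormal.
\end{lemm}

Fix a unitary basis $(f_1,\dots,f_n)$ of $\C^n$ such that $\Re f_i''$ and $\Im f_i''$ are linearly independent for every $i$. A generic basis has this property, because $d-2\geq2$. Take $n$-fold tensor products of the frame. Apply to them the metaplectic operator of the unitary map $e_i\mapsto f_i$, which permutes the coherent states up to phases \cite{Fo}. We obtain a Parseval frame of $L^2(\R^n)$.

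Each element $\psi$ has a \emph{type} $(L_i,\iota_i)_{i\leq n}$ and a \emph{centre} $p=\sum p_if_i$, and
\begin{equation}\label{profile}
|\la\psi,\Phi_w\ra|\lesssim\prod_{i=1}^nL_i^{-1}\big\la(w_i-p_i)/L_i\big\ra^{-M},\qquad w=\sum w_if_i .
\end{equation}
We call $L=\max L_i$ its \emph{size}. The elements of size less than $L_*$ are orthonormal, and there are $O((\log L)^n)$ types of size $L$. Put $u_\psi=\cJ T_{0,\eps}\psi\in\cE$.

\begin{prop}\label{packet}
To each type, of size $L$, one can attach an integer $\chi\geq1$ with the following property. Let $\mathcal P$ be a set of elements of this type whose centres are admissible and lie in a cube of side $L$, and let $w_0$ be one of these centres. Then $\mathcal P$ can be divided into $\chi$ parts $Y$, each satisfying
\[
\sum_{\psi\in Y}|u_\psi(x)|\lesssim\frac{(L/\eps)^{n/2}}{\chi^{1/2}L^{1/4}}\sum_{K\lesssim h^{-1/100}}K^{-M}A_b(x,o(w_0),KL\eps)+O(h^\infty).
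\]
\end{prop}

\begin{proof}
Let $\Lambda=\prod L_i$ and $\Psi_Y(w)=\sum_{\psi\in Y}|\la\psi,\Phi_w\ra|$. By the choice of the $f_i$, a slab $\Sigma$ meets every translate of $\C f_i$ in a set of bounded area. Integrating \eqref{profile} first in a variable with $L_i=L$ gives
\[
\int_\Sigma|\la\psi,\Phi_w\ra|\,dw\lesssim\Lambda L^{-2}.
\]
Summing \eqref{profile} over the centres gives
\begin{equation}\label{total}
\Psi_{\mathcal P}(w)\lesssim\Lambda^{-1}\la(w-w_0)/L\ra^{-M},\qquad\int_\Sigma\Psi_{\mathcal P}\lesssim L^{n+1}/\Lambda,
\end{equation}
since a slab is thin in $n-1$ of the $2n$ real directions. Set
\[
I=\min(\Lambda L^{-2},L^{n+1}/\Lambda),\qquad\chi=\lceil L^{n+1}/(\Lambda I)\rceil .
\]
Then $I\geq1/L$ and $\chi I^2\lesssim L^{n-1}$.

Distribute the elements independently and uniformly among $\chi$ parts. For a given part $Y$ and slab $\Sigma$, the integral $\int_\Sigma\Psi_Y$ has mean $O(I)$ and is a sum of independent nonnegative terms of size $O(I)$. By Chernoff's bound it exceeds $CtI$ with probability at most $e^{2-t}$. There is a family of $O(L^C)$ slabs such that, inside $|w-w_0|\leq L^2$, any slab is covered by boundedly many of them. By \eqref{total}, the exterior of this ball contributes $O(1/L)$. A union bound thus provides a partition with
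\begin{equation}\label{slab}
\int_\Sigma\Psi_Y\lesssim I\log L\qquad\text{for all parts $Y$ and all slabs $\Sigma$.}
\end{equation}

Now $\sum_Y|u_\psi(x)|\lesssim\int\Psi_Y(w)|\cJ G_w(x)|\,dw$. Split the integral into dyadic regions $\la(w-w_0)/L\ra\asymp K_1$. Those with $K_1>h^{-1/200}$ contribute $O(h^\infty)$. In the others we use Lemmas~\ref{beam} and~\ref{times} with \eqref{units}, \eqref{total} and \eqref{slab}. For arbitrary $M,M'$, their contribution is at most a constant times
\[
\eps^{-\frac n2}\sum_{K,K_1\leq h^{-1/200}}K^{-M}\min\big(I\log L,\ L^{2n}K_1^{-M'}\big)\,A_b(x,o(w_0),CKK_1L\eps)+O(h^\infty).
\]
If $M'$ is large in terms of $M$, the minimum is $O(IL^{1/4}K_1^{-M})$: use its first entry when $K_1^M\leq L^{1/8}$ and its second entry otherwise. Since $IL^{1/4}\lesssim\chi^{-1/2}L^{n/2-1/4}$, the result follows by collecting terms according to $KK_1$.
\end{proof}

\section{Application to Hermite functions}\label{S5}

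\subsection{A partition of the space of orbits}
For $o=[z]$ with $|z|=1$, let $g_o$ be the normalised projection on $\cE$ of $T_{z,\sqrt h}\Phi_0$; it is defined up to a phase. In that coherent state, $\cN$ has the Poisson law of mean $1/(2h)=k+d/2$. The projection therefore has norm $\asymp h^{1/4}$. The metaplectic action of $U(d)$ on $\cE$ is irreducible, so Schur's lemma gives
\begin{equation}\label{resol}
u=N\int_\cO\la u,g_o\ra g_o\,do,\qquad u\in\cE,
\end{equation}
where $do$ is the invariant probability measure. The measure $d\mu_x=N|g_o(x)|^2do$ has mass $e_\cE(x)\lesssim N$.

In this subsection distances refer to $\rho_1$. We claim that
\begin{equation}\label{ball}
\mu_x(\mathcal B)\lesssim Nh^{1/6}\qquad\text{for every ball $\mathcal B$ of radius }3h^{1/3}.
\end{equation}
Let $\tilde{\mathcal B}\subset\mathbb S^{2d-1}$ be the preimage of $\mathcal B$. Writing the projection as a time average, and using the Cauchy--Schwarz inequality and \eqref{meta}, we get
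\[
\mu_x(\mathcal B)\lesssim Nh^{-1/2}\int_{\tilde{\mathcal B}}h^{-d/2}e^{-|x-\Re z|^2/h}\,dS(z).
\]
In the variables $z=y+i\sqrt{1-|y|^2}\,\omega$, $\omega\in\mathbb S^{d-1}$, we have $dS=(1-|y|^2)^{(d-2)/2}dy\,d\omega$. On $\tilde{\mathcal B}$, the vector $\Im z$ lies within $O(h^{1/3})$ of a fixed real $2$-plane. So integration in $\omega$ leaves a density $O(h^{(d-2)/3})=O(h^{2/3})$ in $y$, which proves \eqref{ball}.

Take a maximal $h^{1/3}$-separated sequence $(o_i)$ in $\cO$ and radii $r_i\in[h^{1/3},2h^{1/3}]$. The \emph{cells}
\[
\mathcal C_i=\bar B(o_i,r_i)\setminus\bigcup_{j<i}\bar B(o_j,r_j)
\]
form a partition of $\cO$. For $l=1,2$ let $\Gamma_l=\bigcup_i\{o:|\rho_1(o,o_i)-r_i|\leq lh^{2/5}\}$.

\begin{lemm}\label{gap}
The radii can be chosen so that $\mu_x(\Gamma_2)\lesssim Nh^{1/15}$ for all $x\in\R^d$.
\end{lemm}

\begin{proof}
Choose them independently and uniformly. The $\mu_x$-measures of the shells forming $\Gamma_2$ are independent, and each is $O(Nh^{1/6})$ by \eqref{ball}. The balls $B(o_i,3h^{1/3})$ have bounded overlap, so the sum of these measures has mean $O(Nh^{2/5-1/3})$. By Chernoff's bound, the sum exceeds $CNh^{1/15}$ with probability at most $\exp(-h^{-1/10})$. By \eqref{rough}, it suffices to consider $h^{-C}$ points $x$.
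\end{proof}

For each $i$, carry out the construction of Section~\ref{S4} with $o^*=o_i$. \emph{Retain} the functions $u_\psi$ for which the orbit $o(p)$ of the centre is defined and belongs to $\mathcal C_i\setminus\Gamma_1$. These centres are admissible. Let $\mathcal U$ be the family of all retained functions from all cells; it has $O(h^{-C})$ elements. Let $\mathcal U_0$ consist of those of size less than $L_*$.

\begin{lemm}\label{complete}
The family $\mathcal U_0$ is orthonormal up to $O(h^\infty)$, and
\[
e_\cE(x)-\sum_{u\in\mathcal U}|u(x)|^2\leq CNh^{1/15}\qquad\text{for all }x\in\R^d .
\]
\end{lemm}

\begin{proof}
We work in the coordinates of one cell. Write $o=[(z_1,\zeta_0)]$ with $z_1\geq0$ and $z_1^2+|\zeta_0|^2=1$, and let $(\pi_l)$ be the Poisson law of mean $z_1^2/(2h)$. Up to a factor of modulus $\asymp h^{-1/4}$, the function $\cJ^*g_o$ equals
\[
\sum_{j\leq k}\pi_{k-j}^{1/2}\,\Pi_jT_{\zeta_0,\sqrt h}\Phi_0=\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_l\pi_l^{1/2}e^{i(k-l)t}\Big)U(t)T_{\zeta_0,\sqrt h}\Phi_0\,dt .
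\]
If $z_1\leq1/10$, its spectral part in $2h\cN\leq4/5$ is $O(h^\infty)$. By Lemma~\ref{beam}, $g_o$ is then orthogonal up to $O(h^\infty)$ to the retained functions of the cell.

Let $z_1>1/10$. By Stirling's formula, $\pi_l^{1/2}$ is $O(h^\infty)$ in $\ell^1$ at distance more than $h^{-0.51}$ from the mean, and within twice that distance its $m$-th differences are $O(h^{0.49m})$. Summation by parts shows that the times $|t|\geq h^{3/7}$ contribute $O(h^\infty)$. Moreover
\[
|\la T_{\zeta,\eps}\Phi_0,U(t)T_{\zeta_0,\sqrt h}\Phi_0\ra|\leq\exp\big(-c|\zeta-e^{-it}\zeta_0|^2/\eps^2\big),
\]
and $L_*\eps\lesssim h^{0.418}$. Consider the frame elements whose centre, in the variable $\zeta$, is at distance at least $h^{0.41}$ from $\zeta_0$. By \eqref{profile}, the corresponding coefficients $\la g_o,u_\psi\ra$ have $\ell^2$ norm $O(h^\infty)$.

In particular, for a retained $u$ we have $\la u,g_o\ra=O(h^\infty)$ unless $o$ is within $O(h^{0.41})$ of the orbit of its centre. The sets $\mathcal C_i\setminus\Gamma_1$ are $2h^{2/5}$-separated. So by \eqref{resol}, functions from different cells are orthogonal up to $O(h^\infty)$. Within one cell, $\cJ$ preserves their inner products up to $O(h^\infty)$, by Lemma~\ref{beam}. This proves the first assertion.

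Let $\mathcal S=\sum_{u\in\mathcal U}\la\cdot,u\ra u\geq0$. If $o\in\mathcal C_i\setminus\Gamma_2$, then $B(o,h^{2/5})\subset\mathcal C_i\setminus\Gamma_1$. The full family $(u_\psi)$ attached to $o_i$ is a Parseval frame of $\cE$, because $\cJ\cJ^*=1$. Hence $(1-\mathcal S)g_o=O(h^\infty)$ for $o\notin\Gamma_2$. Evaluation at $x$ is represented by $k_x=N\int\overline{g_o(x)}g_o\,do$. Let $k_x'$ be the part of this integral over $\Gamma_2$. By \eqref{resol}, $\|k_x'\|^2\leq\mu_x(\Gamma_2)$. Therefore
\begin{align*}
e_\cE(x)-\sum_{u\in\mathcal U}|u(x)|^2&=\la(1-\mathcal S)k_x,k_x\ra\\
&=\la(1-\mathcal S)k_x',k_x'\ra+O(h^\infty)\leq\mu_x(\Gamma_2)+O(h^\infty),
\end{align*}
and Lemma~\ref{gap} applies.
\end{proof}

\subsection{Construction of the basis}

\begin{proof}[Proof of Theorem~\ref{main}]
Divide $\mathcal U$ into groups according to the level $b$ of the cell and the type. Consider one group, of size $L$. In each cell, cut it into packets $\mathcal P$ by a grid of cubes of side $L$, and mark the orbit $o(w_0)$ of one centre in each packet. By \eqref{units} and the separation of the sets $\mathcal C_i\setminus\Gamma_1$, the marked orbits form boundedly many $L\eps$-separated subsets of $(\cO_b,\rho_b)$.

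Colour the marked orbits by Proposition~\ref{colour} with $r=L\eps$. Divide each packet into $\chi$ numbered parts by Proposition~\ref{packet}. A class is the union of the parts with a given number in the packets of a given colour. There are at most $\tilde\chi\asymp\chi(L\eps)^{-n}$ classes. The radii $KL\eps$ in Proposition~\ref{packet} are $O(h^{-1/50}\eps)$, so the two propositions can be combined. Taking $M$ large, we find that each class satisfies $\sum|u|\leq F$, where
\begin{equation}\label{key}
(\tilde\chi/N)^{1/2}F(x)\lesssim L^{-1/4}m_b(x)+O(h^\infty).
\end{equation}
Here we used $\eps^{-n}b^{-n/2}=h^{-n/2}\asymp N^{1/2}$.

The sum of $|u|^2$ over a group is at most $\tilde\chi F^2$. Applying this to the groups of size $L_*$, we obtain from \eqref{key} and \eqref{summable}
\[
\sum_{u\in\mathcal U\setminus\mathcal U_0}|u(x)|^2\lesssim NL_*^{-1/2}|\log h|^n\lesssim Nh^{1/300}.
\]
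Orthonormalise $\mathcal U_0$ by the inverse square root of its Gram matrix. By Lemma~\ref{complete} and \eqref{rough}, each function changes by $O(h^\infty)$ in $L^\infty$, so \eqref{key} still holds. Let $\cF$ be the orthogonal complement of this family in $\cE$. Lemma~\ref{complete} and the last display give $e_\cF\lesssim Nh^{1/300}$. If $\cF\neq\{0\}$, take the basis of Lemma~\ref{random} and regard it as one more group, whose classes are singletons.

We now have an orthonormal basis of $\cE$ divided into groups and classes. Proposition~\ref{mix} replaces it by an orthonormal basis bounded by a constant times
\[
\sum_bm_b(x)\sum_{L=2,4,8,\dots}L^{-1/4}(\log L)^n+1+h^{1/600}|\log h|^{1/2}.
\]
This is $O(1)$ by \eqref{summable}. We undo the scaling and take the union over all eigenvalues. The finitely many eigenspaces for which $h$ is not small affect only the constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
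Interpolation between $L^2$ and $L^\infty$ gives $\|\varphi_j\|_{L^p}\lesssim\lambda_j^{-\frac d2(\frac12-\frac1p)}$, uniformly in $p$. H\"older's inequality on the ball $|x|^2\leq2\lambda_j$ gives the reverse inequality. On this ball the weighted bound follows from Theorem~\ref{main}. Outside it, every normalised eigenfunction is $O(|x|^{-M})$ uniformly in $\lambda_j$, by Karadzhov's estimate recalled in \cite[Section~3.3]{PRT}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{frame}}\label{App}

The Zak transform
\[
\mathcal Zf(\theta)=(2\pi)^{1/4}\sum_{l\in\Z}f\big(\sqrt{2\pi}(\theta_1+l)\big)e^{-2\pi il\theta_2}
\]
is unitary from $L^2(\R)$ onto $L^2$ of any unit square. It turns the phase space translation by $\sqrt{2\pi}(\nu_1+i\nu_2)$, $\nu\in\Z^2$, into multiplication by $e_\nu(\theta)=e^{2\pi i(\nu_2\theta_1-\nu_1\theta_2)}$. For Schwartz functions $f,g$, the product $\mathcal Zf\,\overline{\mathcal Zg}$ is smooth and $\Z^2$-periodic. See \cite[Chapter~8]{Gr}.

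The function $\mathcal Z\Phi_0$ is $2^{1/4}e^{-\pi\theta_1^2}$ times a Jacobi theta function of $\theta_1+i\theta_2$. It has one zero modulo $\Z^2$, and this zero is simple. Translate $\theta$ so that the zero is at the origin, and put
\[
\Omega=\mathcal Z\Phi_0/|\mathcal Z\Phi_0|,\qquad\Omega_0=(\theta_1+i\theta_2)/|\theta| .
\]
Then $\Omega$ is smooth off $\Z^2$, and $\Omega\overline{\Omega_0}$ is smooth near $0$. The map $F\mapsto\mathcal Z^{-1}(F\Omega)$ is unitary from $L^2(\mathbb T^2)$ onto $L^2(\R)$.

Take a Meyer filter, that is, a smooth real $1$-periodic function $\mathsf m_0$ with
\[
\mathsf m_0(\tau)^2+\mathsf m_0(\tau+\tfrac12)^2=1,\qquad\mathsf m_0=1\text{ on }[-\tfrac16,\tfrac16].
\]
Let $\mathsf m_1(\tau)=e^{2\pi i\tau}\mathsf m_0(\tau+\frac12)$, and $\mathsf m_\iota=\mathsf m_{\iota_1}\otimes\mathsf m_{\iota_2}$ for $\iota\in\{0,1\}^2$. For $L=2^l\geq2$ define
\[
F_{L,\iota}(\theta)=L\,\mathsf m_\iota(L\theta/2)\prod_{j=0}^{l-2}\mathsf m_{(0,0)}(2^j\theta).
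\]
Consider the functions $F_{L,\iota}e_{L\nu}$, $\nu\in\Z^2$, where either $\iota\neq0$ and $2\leq L\leq L_*$, or $\iota=0$ and $L=L_*$. They form an orthonormal basis of $L^2(\mathbb T^2)$: this is the usual discrete wavelet decomposition \cite[Chapters~5 and~10]{Da}. On the unit square centred at $0$, the function $F_{L,\iota}$ is supported in $|\theta|\lesssim1/L$ and satisfies $|\partial^\alpha F_{L,\iota}|\lesssim_\alpha L^{1+|\alpha|}$. If $\iota\neq0$, it vanishes for $|\theta|_\infty\leq1/(3L)$. If $\iota=0$, it is supported in $|\theta|_\infty\leq2/(3L)$.

Only the family $\iota=0$, $L=L_*$ meets the singularity of $\Omega$, and we replace it. Its closed span is the range of the isometry $\Psi\mapsto F_{L,0}(\theta)\Psi(L\theta)$ of $L^2(\mathbb T^2)$. Choose smooth real functions on $\mathbb T^2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in $|\theta|_\infty<1/4$ and $\chi_2$ vanishes near $0$. The functions $\chi_1\overline{\Omega_0}e_\nu$ and $\chi_2e_\nu$ form a Parseval frame of $L^2(\mathbb T^2)$. We use their images under this isometry. Since $\Omega_0$ is homogeneous of degree $0$, the factor $\overline{\Omega_0}(L\theta)$ cancels the singularity of $\Omega$.

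We have obtained a Parseval frame of $L^2(\R)$ with elements $\psi=\mathcal Z^{-1}(Fe_{L\nu}\Omega)$, where $F$ takes at most five values for each $L$. The elements with $L<L_*$ are orthonormal. For each such $F$, and uniformly for bounded $w_0$, the periodic function $F\Omega\,\overline{\mathcal Z\Phi_{w_0}}$ is supported in a set of area $O(L^{-2})$, and its derivatives of order $j$ are $O(L^{1+j})$. If $w=w_0+\sqrt{2\pi}(\nu_1'+i\nu_2')$, then $|\la\psi,\Phi_w\ra|$ is the modulus of its integral against $e_{L\nu-\nu'}$. Integration by parts bounds this by $C_ML^{-1}\la(L\nu-\nu')/L\ra^{-M}$. This is the required estimate, with $p=\sqrt{2\pi}L(\nu_1+i\nu_2)$.\qed

\end{document}
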